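\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\om}{\omega}
\newcommand{\pp}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ls}{\lesssim}

\numberwithin{equation}{section}
\subjclass[2020]{35Q35, 35B65, 76D03}
\keywords{Boussinesq equations, fractional dissipation, global regularity, adjoint equation, entropy}

\begin{document}
\title[Boussinesq equations with fractional dissipation]{The 2D Boussinesq equations with critical and subcritical fractional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the 2D incompressible Boussinesq equations with dissipation $\Lambda^\alpha$ acting on the velocity and $\Lambda^\beta$ acting on the temperature, where $0<\alpha,\beta<1$. In the critical case $\alpha+\beta=1$ we prove global regularity for large data when $\alpha>\sqrt{13}-3\approx 0.6056$. The best previous threshold was $(\sqrt{57}-5)/4\approx 0.6375$. We also prove global regularity in the entire subcritical range $\alpha+\beta>1$, and on the entire critical line once the thermal diffusion is strengthened by a power of a logarithm. The proofs test the vorticity against a nonnegative solution of the adjoint transport-diffusion equation and use the fact that this solution has only a logarithmic amount of entropy to lose.
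\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

This paper is concerned with the Cauchy problem for the 2D Boussinesq equations with fractional dissipation,
\begin{equation}\label{BQE}
\begin{cases}
\pp_t u + u\cdot \na u + \nu\Lambda^\alpha u=-\na p+\theta\mathbf{e}_2, & x\in\R^2,\ t>0,\\
\pp_t\theta+u\cdot\na\theta+\kappa\Lambda^\beta\theta=0, & x\in\R^2,\ t>0,\\
\na\cdot u=0,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the temperature $\theta$. We write $\mathbf{e}_2=(0,1)$ and $\Lambda=(-\Delta)^{1/2}$, and we always assume $\nu,\kappa>0$ and $0<\alpha,\beta<1$. The system describes flows driven by buoyancy. Its vorticity $\om=\pp_1u_2-\pp_2u_1$ solves
\begin{equation}\label{Veq}
\pp_t\om+u\cdot\na\om+\nu\Lambda^\alpha\om=\pp_1\theta,
\end{equation}
and the term $\pp_1\theta$ plays the part of vortex stretching in 3D axisymmetric flows (see \cite{MB}).

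\vskip .1in
The basic question is how much dissipation is needed to control this term. Chae \cite{Ch} and Hou and Li \cite{HL} obtained global regularity with a full Laplacian in only one of the equations. Hmidi, Keraani and Rousset \cite{HKR1,HKR2} showed that $\Lambda$ in either equation is enough. The line $\alpha+\beta=1$ joining their two cases is called critical, and the region $\alpha+\beta>1$ subcritical. The first result in the interior of the critical line is due to Jiu, Miao, Wu and Zhang \cite{JMWZ}, who proved global regularity for
$$
\alpha>\frac{23-\sqrt{145}}{12}\approx 0.9132 .
$$
The threshold was lowered to about $0.7981$ by Stefanov and Wu \cite{SW} and to $\frac{10}{13}$ by Wu, Xu, Xue and Ye \cite{WXXY}. The range $\alpha>\frac23$ was studied by Hadadifard and Stefanov \cite{HS} and, for small $\|\theta_0\|_{L^\infty}$, by Stefanov, Wu, Xu and Ye \cite{SWXY1}. The best result known to us is the recent theorem of Li, Wu, Xu and Ye \cite{LWXY}, which covers all data in $H^s$, $s>2$, when
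$$
\alpha+\beta=1,\qquad \alpha>\frac{\sqrt{57}-5}{4}\approx 0.6375 .
$$
Our first theorem enlarges this range.

\begin{thm}\label{main}
Let $\alpha+\beta=1$ and $\alpha_*<\alpha<1$, where
$$
\alpha_*=\sqrt{13}-3\approx 0.6056 .
$$
Let $u_0,\theta_0\in H^s(\R^2)$ with $s\ge2$ and $\na\cdot u_0=0$. Then \eqref{BQE} has a unique global solution such that, for every $T<\infty$,
\begin{equation}\label{class}
\begin{split}
&u\in C([0,T];H^s)\cap L^2(0,T;H^{s+\frac\alpha2}),\\
&\theta\in C([0,T];H^s)\cap L^2(0,T;H^{s+\frac\beta2}).
\end{split}
\end{equation}
The solution is smooth for $t>0$.
\end{thm}

No smallness is assumed. The Besov data considered in \cite{JMWZ} belong to $H^2$ and are therefore included.

\vskip .1in
A large part of the subcritical region has also remained open. After the works \cite{MX,CV,YX}, among others, Stefanov, Wu, Xu and Ye settled the case $\alpha>\frac23$ in \cite{SWXY1}. For $\alpha\le\frac23$ they proved global regularity in \cite{SWXY2} under the conditions
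$$
\beta\ge\frac{4-2\alpha}{4+\alpha}\ \ \mbox{if }\alpha\le\alpha_*,\qquad
\beta>\max\Big\{\frac{4-6\alpha}{\alpha},\frac{2-\alpha-2\alpha^2}{2\alpha}\Big\}\ \ \mbox{if }\alpha>\alpha_* .
$$
These conditions exclude the critical line. The number $\alpha_*$ appears in them as the point where the first curve meets the diagonal $\alpha=\beta$. Both \cite{SWXY2} and \cite{LWXY} single out the subcritical case with $\alpha$ and $\beta$ near $\frac12$ as an open problem. Our second theorem covers every subcritical pair.

\begin{thm}\label{sub}
Let $0<\alpha,\beta<1$ and $\alpha+\beta>1$. Then the conclusion of Theorem \ref{main} holds for all $u_0,\theta_0\in H^s(\R^2)$ with $s\ge 2$ and $\na\cdot u_0=0$.
\end{thm}

We do not settle the critical case with $\alpha\le\alpha_*$, but we miss it only by a power of a logarithm. For $a\in\R$ define
\begin{equation}\label{logop}
\Lambda^\beta_aF(x)=c_\beta\int_{\R^2}\frac{F(x)-F(x+h)}{|h|^{2+\beta}}\,\log^a\Big(e+\frac1{|h|}\Big)\,dh,
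\end{equation}
where $c_\beta$ is the constant for which $\Lambda_0^\beta=\Lambda^\beta$. The symbol of $\Lambda_a^\beta$ is comparable to $|\xi|^\beta\log^a(e+|\xi|)$.

\begin{thm}\label{logthm}
Let $0<\alpha<1$ and $\alpha+\beta=1$, and replace $\Lambda^\beta$ by $\Lambda_a^\beta$ in \eqref{BQE}. Assume that
$$
\mbox{{\rm(i)} $a>2$,}\qquad\mbox{or}\qquad\mbox{{\rm(ii)} $\alpha>\alpha_*$ and $a>-1$.}
$$
Then the conclusion of Theorem \ref{main} holds for the same data, with the condition $\theta\in L^2(0,T;H^{s+\beta/2})$ replaced by $(\Lambda_a^\beta)^{1/2}\theta\in L^2(0,T;H^s)$.
\end{thm}

For $a<0$, case (ii) is logarithmically supercritical. Earlier results of this type concern the Euler--Boussinesq system \cite{Hm} and active scalars \cite{DKSV}.

\vskip .1in
We now describe the proofs, taking $a=0$ for simplicity. The papers on the critical line cited above remove $\pp_1\theta$ from \eqref{Veq} by passing to a combined quantity such as $\om-\Lambda^{-\alpha}\pp_1\theta$, or to a quadratic refinement of it in \cite{LWXY}, and then estimate commutators in $L^q$. We keep the term $\pp_1\theta$. We set
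$$
S=\sup_{0\le t\le T}\|\na u(t)\|_{L^\infty},
$$
treat the equations for $\om$ and $\theta$ as linear equations whose drift has Lipschitz constant $S$, and aim at the inequality $S\le o(S)$. Thermal diffusion dominates transport below the length $\lambda=S^{-1/\beta}$, and viscosity does so below a length $\ell$ slightly smaller than $S^{-1/\alpha}$. The vorticity at scales below $\ell$ is thus easy to estimate, and the main task is to bound the supremum $\Omega$ of the vorticity mollified at scale $\ell$.

\vskip .1in
By duality, a value of the mollified vorticity equals
$$
\int\rho(t)\,\om(t)\,dx+\int_t^{t_1}\!\!\int\rho\,\pp_1\theta\,dx\,dt',
$$
where $\rho\ge0$ solves the adjoint equation backward from a bump of width $\ell$ at time $t_1$. Since the drift is divergence-free, the entropy inequality bounds $\sqrt\rho$, after a small regularization, in $L^2_t\dot H^{\alpha/2}$ by $C(\log S)^{1/2}$. We use this in two ways. Together with the kinetic energy and an estimate for the Fisher information of $\rho$, it gives
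$$
\Omega\le C\Big(1+r^{-2}+\big(S\,r^{\frac\alpha2}\ell^{\frac\alpha2-1}\log S\big)^{\frac12}\Big)\qquad\mbox{for all } r>0 .
$$
The right side can be made smaller than $S$ by a power when $\alpha^2+6\alpha-4>0$, that is, when $\alpha>\alpha_*$. Then $u$ is the sum of a field with Lipschitz constant $O(S^{1-\sigma})$ and a field bounded in $C^\alpha$. On the critical line this yields a H\"older estimate for $\theta$ which closes the argument. The second use is a bound for the thermal dissipation weighted by $\rho$. It gives, up to logarithms,
$$
\Omega\le C\big(1+\mu^{\alpha+\beta-1}S\big),\qquad \mu\in\{\lambda,\ell\},
$$
for all $\alpha$ and $\beta$. This proves Theorem \ref{sub} and Theorem \ref{logthm}(i).

\vskip .1in
Several ingredients are borrowed. The use of the entropy of a fundamental solution goes back to Nash \cite{Nash}. Duality with the adjoint flow was used by Kiselev and Nazarov \cite{KN} for the critical surface quasi-geostrophic equation and by Evans \cite{Ev} for Hamilton--Jacobi equations. Splitting at a dissipation scale determined by the solution is in the spirit of Cheskidov and Shvydkoy \cite{CS}. The reduction to a critical scalar equation whose drift is a Lipschitz field plus a $C^\alpha$ field comes from \cite{JMWZ}, and it was combined with Silvestre's H\"older estimate \cite{Si} in \cite{LWXY}. Other sources are named where they are used. The new steps are the two bounds for $\Omega$, Theorems \ref{enb} and \ref{thb}.

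\vskip .1in
Section \ref{repre} collects pointwise inequalities for the dissipative operators. Section \ref{local} recalls the local theory and reduces the problem to a bound for $\Omega$. Section \ref{adj} studies the adjoint equation. The two bounds for $\Omega$ are proved in Sections \ref{secen} and \ref{secth}, and Section \ref{secproof} deduces the three theorems.

\section{Representing the dissipation as integrals}
\label{repre}

This section fixes notation and proves the elementary facts about the dissipation that we need. To treat the three theorems together, we fix $a\in\R$ and set
$$
\cA=\nu\Lambda^\alpha,\quad \cB=\kappa\Lambda_a^\beta,\quad
L(r)=\log\Big(e+\frac1r\Big),\quad m(r)=r^{-\beta}L(r)^a .
$$
From now on \eqref{BQE} is understood with $\cB$ in place of $\kappa\Lambda^\beta$. We write $X\ls Y$ for $X\le CY$, and $X\simeq Y$ if $X\ls Y\ls X$. In this section $C$ depends only on $\alpha,\beta,a,\nu,\kappa$.

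With $\delta_hF(x)=F(x+h)-F(x)$, we have
$$
\cA F=-\int\delta_hF\,k_\cA(h)\,dh,\qquad \cB F=-\int\delta_hF\,k_\cB(h)\,dh,
$$
where $k_\cA(h)=\nu c_\alpha|h|^{-2-\alpha}$ and $k_\cB(h)=\kappa c_\beta\, m(|h|)|h|^{-2}$. For $0<r\le r'$ we have $1\le L(r)/L(r')\le1+\log(r'/r)$. Hence, for every $\epsilon>0$,
\begin{equation}\label{potter}
C_\epsilon^{-1}\Big(\frac{r'}r\Big)^{\beta-\epsilon}\le\frac{m(r)}{m(r')}\le C_\epsilon\Big(\frac{r'}r\Big)^{\beta+\epsilon},\qquad 0<r\le r' .
\end{equation}
Since $0<\beta<1$, it follows that
\begin{equation}\label{kint}
\int\min\{1,|h|/r\}\,k_\cB(h)\,dh\ls m(r),
\end{equation}
and that the symbol $\int(1-\cos(h\cdot\xi))k_\cB(h)\,dh$ of $\cB$ is comparable to $m(1/|\xi|)$. For a scalar or vector valued $F$ let
$$
D_\cA(F)=\int|\delta_hF|^2k_\cA(h)\,dh,\qquad D_\cB(F)=\int|\delta_hF|^2k_\cB(h)\,dh .
$$
Expanding the squares gives the identities of C\'ordoba and C\'ordoba \cite{CC},
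\begin{equation}\label{cc}
2F\cdot\cA F=\cA|F|^2+D_\cA(F),\qquad 2F\cdot\cB F=\cB|F|^2+D_\cB(F).
\end{equation}

Fix a real radial $\zeta\in C_0^\infty(\{|x|<1\})$ such that $\eta=\zeta^2$ has integral one. We set
$$
\eta_r(x)=r^{-2}\eta(x/r),\quad P_rF=\eta_r*F,\quad
O_rF=\Big(r^{-2}\int_{|h|\le2r}|\delta_hF|^2\,dh\Big)^{\frac12}.
$$

\begin{lemma}\label{basic}
Let $F$ be bounded and Lipschitz, and let $r>0$. Then, pointwise,
\begin{gather}
|F-P_rF|+|F-P_r^2F|+r|\na P_rF|+r|\pp_rP_rF|\ls O_rF,\label{osc1}\\
(O_rF)^2\ls r^\alpha D_\cA(F),\qquad (O_rF)^2\ls m(r)^{-1}D_\cB(F).\label{osc2}
\end{gather}
If $F$ is scalar and attains its maximum at $x$, then
\begin{equation}\label{maxpt}
\cA F(x)\gtrsim r^{-\alpha}(F-P_rF)(x),\qquad \cB F(x)\gtrsim m(r)(F-P_rF)(x).
\end{equation}
The functions $\cA\eta_r$ and $\cB\eta_r$ are even, have integral zero, and satisfy
\begin{equation}\label{kerb}
|\cA\eta_r(h)|\ls(r+|h|)^{-2-\alpha},\qquad |\cB\eta_r(h)|\ls(r+|h|)^{-2}\,m(r+|h|).
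\end{equation}
\end{lemma}

\begin{proof}
The functions $\eta_r$ and $\eta_r*\eta_r$ have integral one, while $\na\eta_r$ and $\pp_r\eta_r$ have integral zero. So each term on the left of \eqref{osc1} has the form $|r^{-2}\int\psi(h/r)\,\delta_hF\,dh|$, with $\psi$ bounded and supported in $|h|\le2$. The Cauchy--Schwarz inequality gives \eqref{osc1}.

We prove the other statements for $\cB$. For $\cA$ one replaces $m(r)$ by $r^{-\alpha}$. By \eqref{potter}, $k_\cB(h)\gtrsim m(r)r^{-2}$ for $|h|\le2r$. This gives \eqref{osc2}. It also gives \eqref{maxpt}, because $-\delta_hF(x)\ge0$ at a maximum point.

Evenness of $\cB\eta_r$ is clear, and its integral vanishes by Fubini's theorem and \eqref{kint}. For $|h|\ge2r$ we have $\cB\eta_r(h)=-\int\eta_r(y)k_\cB(h-y)\,dy$, and $|h-y|\simeq r+|h|$ in this integral. For $|h|\le2r$ we use $|\delta_y\eta_r|\ls r^{-2}\min\{1,|y|/r\}$ and \eqref{kint}. In both cases \eqref{kerb} follows.
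\end{proof}

\section{Local solutions and a reduction to the mollified vorticity}
\label{local}

This section sets up the a priori estimates. It bounds $\na\theta$ and the high frequencies of $\om$ in terms of the Lipschitz norm of $u$. We begin with the local theory.

\begin{lemma}\label{lwp}
Let $u_0,\theta_0\in H^s$ with $s\ge2$ and $\na\cdot u_0=0$. Then \eqref{BQE} has a unique maximal solution on an interval $[0,T^*)$ with
$$
u,\theta\in C([0,T];H^s),\qquad \cA^{\frac12}u,\ \cB^{\frac12}\theta\in L^2(0,T;H^s)\qquad(T<T^*).
$$
It belongs to $C^1((0,T^*);H^k)$ for every $k$. If $T^*<\infty$, then $\|\na u(t)\|_{L^\infty}+\|\na\theta(t)\|_{L^\infty}$ is unbounded as $t\to T^*$.
\end{lemma}

\begin{proof}
This is the classical energy method (see \cite{MB,BCD}), and we only recall the estimates. Let $Y=\|u\|_{H^s}^2+\|\theta\|_{H^s}^2$ and $Z=\|\cA^{1/2}u\|_{H^s}^2+\|\cB^{1/2}\theta\|_{H^s}^2$. The Kato--Ponce inequality \cite{KP},
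$$
\|[(1-\Delta)^{\frac s2},u\cdot\na]F\|_{L^2}\ls\|\na u\|_{L^\infty}\|F\|_{H^s}+\|u\|_{H^s}\|\na F\|_{L^\infty},
$$
yields
\begin{equation}\label{hs}
Y'+2Z\le C\,(1+\|\na u\|_{L^\infty}+\|\na\theta\|_{L^\infty})\,Y .
\end{equation}
Let $s_0=\frac14\min\{\alpha,\beta\}$. Then $(Y+Z)^{1/2}$ controls the $H^{s+s_0}$ norms of $u$ and $\theta$, and hence their Lipschitz norms. Thus $Y'+Z\le C(1+Y)^2$, and the Friedrichs approximation gives a local solution with $\na u,\na\theta\in L^2_tL^\infty$. An $L^2$ estimate for the difference of two such solutions gives uniqueness, and \eqref{hs} gives the continuation criterion. At almost every time the solution lies in $H^{s+s_0}$. We restart from such a time, and \eqref{hs} with $s+s_0$ in place of $s$ shows that this regularity persists on the rest of $[0,T^*)$. Iteration gives smoothness for $t>0$.
\end{proof}

\vskip .1in
\noindent{\bf Standing assumptions.} For the rest of the paper we suppose that $T^*<\infty$. After moving the initial time forward, we may assume that $u,\theta\in C^1([0,T^*);H^k)$ for all $k$. We fix $T\in(0,T^*)$ and put
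$$
S=\sup_{0\le t\le T}\|\na u(t)\|_{L^\infty}.
$$
Constants may now depend also on $T^*$ and on the data, but never on $T$. Our goal is $S\ls1$, so we may assume that $S$ exceeds any given constant of this kind. The maximum principle and the energy inequality give
\begin{equation}\label{energy}
\|\theta(t)\|_{L^2\cap L^\infty}+\|u(t)\|_{L^2}\ls1 .
\end{equation}
Let $Q$ be a parameter with $\log\log S\le Q\le S$. Constants do not depend on $Q$. We choose $\lambda,\ell\in(0,1)$ such that
\begin{equation}\label{scales}
m(\lambda)=S,\qquad \ell^{-\alpha}=QS .
\end{equation}
By \eqref{potter}, $\log(1/\lambda)\simeq\log(1/\ell)\simeq\log S$. Finally we define
\begin{equation}\label{Mdef}
\Omega=\sup_{0\le t\le T}\|P_\ell\,\om(t)\|_{L^\infty},\qquad M=1+\Omega\log S+\frac SQ .
\end{equation}

\vskip .1in
The first proposition combines a lower bound of the type introduced by Constantin and Vicol \cite{CV} with Bernstein's auxiliary function (see \cite{CDV} for nonlocal versions of that technique).

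\begin{prop}\label{bern}
There is a constant $b\in(0,1)$ such that $V=(\theta,b\lambda\na\theta)$ satisfies
\begin{equation}\label{Vineq}
(\pp_t+u\cdot\na+\cB)|V|^2+\tfrac12D_\cB(V)\le0\qquad\mbox{on }\R^2\times[0,T].
\end{equation}
Consequently, for $0\le t\le T$,
\begin{equation}\label{Vb}
\|V\|_{L^2\cap L^\infty}\ls1,\qquad \|\na\theta\|_{L^\infty}+\|\om\|_{L^2}\ls\lambda^{-1}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{cc},
\begin{align*}
(\pp_t+u\cdot\na+\cB)\theta^2&=-D_\cB(\theta),\\
(\pp_t+u\cdot\na+\cB)|\na\theta|^2&\le-D_\cB(\na\theta)+2S|\na\theta|^2 .
\end{align*}
We write $\na\theta=(\na\theta-P_r\na\theta)+\na P_r\theta$. By \eqref{osc1} and \eqref{osc2},
$$
|\na\theta|^2\le\frac{C_0}{m(r)}\big(D_\cB(\na\theta)+r^{-2}D_\cB(\theta)\big).
$$
By \eqref{potter} we can choose $b$ so small that $m(r)\ge4C_0S$ for $r=b\lambda$. Then $2Sr^2|\na\theta|^2\le\frac12D_\cB(V)$, and \eqref{Vineq} follows. By the maximum principle, the $L^1$ and $L^\infty$ norms of $|V|^2$ do not increase. They are bounded initially because $b\lambda\le1$. Finally, \eqref{Veq} gives $\|\om(t)\|_{L^2}\le\|\om(0)\|_{L^2}+\int_0^t\|\na\theta\|_{L^2}\,dt'\ls\lambda^{-1}$.
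\end{proof}

\vskip .1in
Let $\Delta_j$, $j\ge-1$, be the inhomogeneous Littlewood--Paley blocks (see \cite{BCD}). For $j\ge0$, $\Delta_j$ is convolution with $\phi_j=2^{2j}\phi(2^j\cdot)$, where $\widehat\phi$ is smooth and supported in $\frac12\le|\xi|\le2$. We write
$$
\Theta_j=\sup_{0\le t\le T}\|\Delta_j\theta(t)\|_{L^\infty}.
$$
By \eqref{energy} and \eqref{Vb},
\begin{equation}\label{thj}
\Theta_j\ls\min\{1,(2^j\lambda)^{-1}\},\qquad j\ge0 .
\end{equation}

\begin{prop}\label{reduce}
We have
\begin{equation}\label{Sineq}
S\ls M+\sum_{j\ge0}2^{(1-\alpha)j}\Theta_j .
\end{equation}
Moreover, for $0\le t\le T$ and $h\in\R^2$,
\begin{equation}\label{umod}
\|\delta_hu(t)\|_{L^\infty}\ls M|h|+|h|^\alpha .
\end{equation}
\end{prop}

\begin{proof}
Let $j\ge0$. Suppose first that $2^{j+1}\ell\le1$. Since $\widehat\eta(\xi)=\int\cos(x\cdot\xi)\eta(x)\,dx\ge\cos1$ for $|\xi|\le1$, the functions $\widehat\phi(\xi)/\widehat\eta(2^j\ell\xi)$ form a bounded family in $C_0^\infty$. So $\Delta_j\om$ is the convolution of $P_\ell\om$ with a kernel of bounded $L^1$ norm, and
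\begin{equation}\label{lowj}
\|\Delta_j\om\|_{L^\infty}\ls\Omega .
\end{equation}
There are $O(\log S)$ such indices.

For the remaining $j$ we use a frequency localized maximum principle, as in \cite{WZ}. The function $F=\Delta_j\om$ solves
$$
(\pp_t+u\cdot\na+\cA)F=\pp_1\Delta_j\theta+\int\na\phi_j(x-y)\cdot(u(x)-u(y))\,\om(y)\,dy .
$$
The right side is bounded by $C(2^j\Theta_j+S^2)$. Since $F$ tends to zero at infinity uniformly in $t$, $|F|$ attains its maximum over $\R^2\times[0,T]$ at some point $(x,t)$. Changing the sign of $F$ if necessary, we assume $F(x,t)\ge0$. If $t=0$, the maximum is $O(2^{-j})$. If $t>0$, then $\pp_tF\ge0$ and $\na F=0$ at $(x,t)$. From $F=\na\cdot\na\Delta^{-1}F$ and Bernstein's inequality we get $\|P_rF\|_{L^\infty}\ls(2^jr)^{-1}\|F\|_{L^\infty}$. Taking for $r$ a large multiple of $2^{-j}$ in \eqref{maxpt}, we find $\cA F(x,t)\gtrsim2^{\alpha j}F(x,t)$. In either case,
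\begin{equation}\label{highj}
\|\Delta_j\om\|_{L^\infty}\ls2^{(1-\alpha)j}\Theta_j+2^{-\alpha j}S^2\qquad\mbox{on }[0,T].
\end{equation}
The sum of $2^{-\alpha j}S^2$ over $2^{j+1}\ell>1$ is at most $C\ell^\alpha S^2=CS/Q$.

Now $\|\Delta_{-1}\na u\|_{L^\infty}\ls\|u\|_{L^2}\ls1$, and $\|\Delta_j\na u\|_{L^\infty}\ls\|\Delta_j\om\|_{L^\infty}$ for $j\ge0$. By \eqref{lowj} and \eqref{highj} there are numbers $M_j\ge0$ with $\sum_jM_j\ls M$ such that
$$
\|\Delta_j\na u\|_{L^\infty}\ls M_j+2^{(1-\alpha)j}\Theta_j,\qquad j\ge0 .
$$
Summation gives \eqref{Sineq}. For \eqref{umod} we use $\Theta_j\ls1$, the bound
$$
\|\delta_h\Delta_ju\|_{L^\infty}\ls\min\{|h|,2^{-j}\}\,\|\Delta_j\na u\|_{L^\infty},\qquad j\ge0,
$$
and $\sum_j\min\{|h|,2^{-j}\}2^{(1-\alpha)j}\ls|h|^\alpha$.
\end{proof}

\section{Entropy and Fisher information for the adjoint equation}
\label{adj}

This section introduces the test function that is used to bound $\Omega$. Fix $x_0\in\R^2$ and $t_1\in(0,T]$. Constants will not depend on them. Let $\rho$ solve
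\begin{equation}\label{rhoeq}
\pp_t\rho+u\cdot\na\rho=\cA\rho\quad\mbox{for }0\le t\le t_1,\qquad \rho(x,t_1)=\eta_\ell(x_0-x).
\end{equation}
In the variable $t_1-t$ this is a linear transport-diffusion equation with a smooth divergence-free drift. Hence $\rho\in C^1([0,t_1];H^k)$ for all $k$, and
$$
\rho\ge0,\qquad \|\rho(t)\|_{L^1}\le1 .
$$
By \eqref{Veq} and \eqref{rhoeq}, $\frac d{dt}\int\rho\,\om\,dx=\int\rho\,\pp_1\theta\,dx$. Therefore, for $0\le t\le t_1$,
\begin{equation}\label{dual}
P_\ell\om(x_0,t_1)=\int\rho(t)\,\om(t)\,dx+\int_t^{t_1}\!\!\int\rho\,\pp_1\theta\,dx\,dt' .
\end{equation}
To avoid the zeros of $\rho$ and its behavior at infinity, we add a small constant and set
$$
f=\lambda^2+\rho,\qquad z=\sqrt f,\qquad d=D_\cA(z)^{\frac12}.
$$
The function $f$ solves the same equation as $\rho$. We define
$$
E(t)=\int d^2\,dx,\qquad I(t)=\int\frac{|\na f|^2}{f}\,dx .
$$

\begin{prop}\label{ent}
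We have
\begin{align}
\int_0^{t_1}E(t)\,dt&\ls\log S,\label{Eb}\\
\int_0^{t_1}I(t)\,dt&\ls\ell^{\alpha-2}\log S.\label{Ib}
\end{align}
\end{prop}

The second bound rests on the following interpolation inequality, which is proved at the end of the section.

\begin{lemma}\label{fish}
Let $v=\na f/f$ and $J=\int f\,D_\cA(v)\,dx$. Then
$$
I\ls\ell^\alpha J+\ell^{\alpha-2}E .
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{ent}]
Let $\Phi(y)=\int_0^y\log(1+\lambda^{-2}y')\,dy'$, so that $0\le\Phi(y)\le y\log(1+\lambda^{-2}y)$ for $y\ge0$. Since $\na\cdot u=0$,
$$
\frac d{dt}\int\Phi(\rho)\,dx=\int\Phi'(\rho)\,\cA\rho\,dx
=\frac12\iint\delta_hf\;\delta_h(\log f)\,k_\cA(h)\,dh\,dx\ge2E .
$$
Here we used $(y-y')(\log y-\log y')\ge4(\sqrt y-\sqrt{y'})^2$. Thus
$$
2\int_0^{t_1}E\,dt\le\int\Phi(\rho(t_1))\,dx\le\log(1+C\lambda^{-2}\ell^{-2})\ls\log S,
$$
which is \eqref{Eb}.

Next, $v$ belongs to every $H^k$, and $I'=\int(2v\cdot\na\pp_tf-|v|^2\pp_tf)\,dx$. The part $-u\cdot\na f$ of $\pp_tf$ contributes
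$$
-\int u\cdot\na(f|v|^2)\,dx-2\sum_{i,k}\int f\,v_i\,\pp_iu_k\,v_k\,dx\ge-2SI .
$$
By the symmetry of $\cA$, the identity $\int\cA|v|^2\,dx=0$ and \eqref{cc}, the part $\cA f$ contributes
$$
\int\big(2v\cdot\cA(fv)-|v|^2\cA f\big)\,dx=\int f\,\big(2v\cdot\cA v-\cA|v|^2\big)\,dx=J .
$$
Lemma \ref{fish} now gives, for some $c>0$,
$$
I'\ge J-2SI\ge(2c\,\ell^{-\alpha}-2S)I-C\ell^{-2}E\ge c\,\ell^{-\alpha}I-C\ell^{-2}E .
$$
The last step holds for large $S$, because $\ell^{-\alpha}\ge S\log\log S$. Since $\eta=\zeta^2$, we have $I(t_1)\le4\ell^{-2}\|\na\zeta\|_{L^2}^2$. Integrating over $[0,t_1]$ and using $I(0)\ge0$ and \eqref{Eb}, we obtain \eqref{Ib}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fish}]
Since $\eta_\ell\ls\ell^\alpha k_\cA$,
$$
J_\ell\equiv\iint\eta_\ell(x-y)f(y)\,|v(x)-v(y)|^2\,dy\,dx\ls\ell^\alpha J .
$$
We have
$$
I=\iint\eta_\ell(x-y)f(y)|v(y)|^2\,dy\,dx\le2J_\ell+2\int|v|^2P_\ell f\,dx
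$$
and
$$
v(x)P_\ell f(x)-\na P_\ell f(x)=\int\eta_\ell(x-y)f(y)\,(v(x)-v(y))\,dy .
$$
Applying the Cauchy--Schwarz inequality to the last integral, we obtain
\begin{equation}\label{Isplit}
I\le6J_\ell+4\int\frac{|\na P_\ell f|^2}{P_\ell f}\,dx .
\end{equation}
Fix $x$ and let $\bar z=P_\ell z(x)$. Then $\bar z^2\le P_\ell f(x)$, and $|z(x)-\bar z|\ls O_\ell z(x)$ by \eqref{osc1}. Since $\na\eta_\ell$ has integral zero,
$$
\na P_\ell f(x)=\int\na\eta_\ell(x-y)\,(z(y)-\bar z)(z(y)+\bar z)\,dy .
$$
From $\eta=\zeta^2$ we get $|\na\eta_\ell|^2\ls\ell^{-4}\eta_\ell$. Hence
\begin{align*}
|\na P_\ell f(x)|^2&\ls\ell^{-4}\int_{|y-x|\le\ell}(z(y)-\bar z)^2\,dy\int\eta_\ell(x-y)(z(y)+\bar z)^2\,dy\\
&\ls\ell^{-2}(O_\ell z(x))^2\,P_\ell f(x).
\end{align*}
By \eqref{osc2}, the integral in \eqref{Isplit} is at most $C\ell^{\alpha-2}E$.
\end{proof}

\section{$L^\infty$-bound for $P_\ell\om$ through the kinetic energy}
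\label{secen}

This section proves the bound that is used on the critical line. It holds for every $\beta$ and $a$, and it is the only place where the condition $\alpha>\alpha_*$ enters.

\begin{thm}\label{enb}
For every $r>0$,
\begin{equation}\label{Om1}
\Omega\ls1+r^{-2}+\big(S\,r^{\frac\alpha2}\ell^{\frac\alpha2-1}\log S\big)^{\frac12}.
\end{equation}
If $\alpha>\alpha_*$, there is $\sigma=\sigma(\alpha)\in(0,\frac12)$ such that the choice $Q=S^{2\sigma}$ gives
\begin{equation}\label{Mb}
M\ls S^{1-\sigma}.
\end{equation}
\end{thm}

\begin{proof}
Let $\tau>0$. By \eqref{energy}, $\int f\theta^2\,dx\le\lambda^2\|\theta\|_{L^2}^2+\|\theta\|_{L^\infty}^2\ls1$. Hence
$$
\Big|\int\rho\,\pp_1\theta\,dx\Big|=\Big|\int\theta\,\pp_1f\,dx\Big|\ls I^{\frac12}.
$$
If $t_1-t\le\tau$, then \eqref{Ib} gives
\begin{equation}\label{force1}
\Big|\int_t^{t_1}\!\!\int\rho\,\pp_1\theta\,dx\,dt'\Big|\ls\big(\tau\,\ell^{\alpha-2}\log S\big)^{\frac12}.
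\end{equation}
When $t_1\le\tau$ we take $t=0$ in \eqref{dual}, and the first term there is at most $\|\om(0)\|_{L^\infty}\ls1$.

When $t_1>\tau$ we use \eqref{Eb} to pick $t\in[t_1-\tau,t_1]$ with $E(t)\ls\tau^{-1}\log S$. At this time we write
$$
\int\rho\,\om\,dx=\int\rho\,P_r\om\,dx+\int(\rho-P_r\rho)\,\om\,dx .
$$
The first term is bounded by $\|P_r\om\|_{L^\infty}\ls\|\na\eta_r\|_{L^2}\|u\|_{L^2}\ls r^{-2}$. Since $\eta_r\ls r^\alpha k_\cA$, the second is bounded by
\begin{align*}
&\iint\eta_r(x-y)\,|z(x)-z(y)|\,(z(x)+z(y))\,|\om(x)|\,dy\,dx\\
&\qquad\ls\big(r^\alpha E(t)\big)^{\frac12}\Big(\int(f+P_rf)\,\om^2\,dx\Big)^{\frac12}.
\end{align*}
By \eqref{Vb}, the last integral is at most $2\lambda^2\|\om\|_{L^2}^2+2\|\om\|_{L^\infty}^2\ls S^2$. Together with \eqref{dual} and \eqref{force1}, this shows that in both cases
$$
|P_\ell\om(x_0,t_1)|\ls1+r^{-2}+\big(S^2r^\alpha\tau^{-1}\log S\big)^{\frac12}+\big(\tau\,\ell^{\alpha-2}\log S\big)^{\frac12}.
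$$
We choose $\tau=S\,r^{\alpha/2}\ell^{1-\alpha/2}$ and take the supremum over $x_0$ and $t_1$. This proves \eqref{Om1}.

Now let $Q=S^{2\sigma}$, so that $\ell=S^{-(1+2\sigma)/\alpha}$, and let $r=S^{\sigma-1/2}$. Then $r^{-2}=S^{1-2\sigma}$ and $S\,r^{\alpha/2}\ell^{\alpha/2-1}=S^{n}$, where
$$
n=2-\frac{\alpha^2+6\alpha-4}{4\alpha}+\sigma\Big(\frac\alpha2+\frac{2-\alpha}{\alpha}\Big).
$$
The positive root of $\alpha^2+6\alpha-4$ is $\alpha_*$. So for $\alpha>\alpha_*$ we can fix $\sigma\in(0,\frac12)$ with $n\le2-4\sigma$. Then $\Omega\ls S^{1-2\sigma}(\log S)^{1/2}$, and \eqref{Mb} follows from \eqref{Mdef}.
\end{proof}

\section{$L^\infty$-bound for $P_\ell\om$ through the thermal dissipation}
\label{secth}

This section proves a second bound for $\Omega$, valid for all $\alpha,\beta\in(0,1)$. We assume $a\ge0$ throughout the section and set
$$
\mu=\begin{cases}\lambda&\mbox{if }\alpha\le\beta,\\ \ell&\mbox{if }\alpha>\beta,\end{cases}
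\qquad\quad
\Psi(r)=\frac{r^{\alpha-1}}{m(r)}=r^{\alpha+\beta-1}L(r)^{-a}.
$$

\begin{thm}\label{thb}
If $a\ge0$, then
$$
\Omega\ls1+\Psi(\mu)\,QS\log S .
$$
\end{thm}

Let $q(r)=r^\alpha m(r)$ be the ratio of the two dissipation rates at scale $r$, and put
$$
R=q(\mu)+q(\mu)^{-1}.
$$
If $\alpha\le\beta$, then $q$ is nonincreasing and $q\ge1$ on $(0,1]$. If $\alpha>\beta$, then \eqref{potter} gives $q(r)\ls q(r')\ls1$ for $r\le r'\le2$. In view of \eqref{scales}, in both cases
\begin{gather}
q(r)+q(r)^{-1}\ls R\qquad\mbox{for }\mu\le r\le2,\label{qR}\\
S\le\mu^{-\alpha}+m(\mu)\ls QS.\label{rates}
\end{gather}
We keep the notation of Section \ref{adj} and set $w=(P_\mu f)^{1/2}$. Since $P_\mu z\le w$, Lemma \ref{basic} gives $z\le w+C\mu^{\alpha/2}d$. Inserting this in $\delta_hf=2z\,\delta_hz+(\delta_hz)^2$, we find
\begin{equation}\label{df}
|\delta_hf|\ls w\,|\delta_hz|+\mu^\alpha d^2+|\delta_hz|^2 .
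\end{equation}
The main step is a bound for the thermal dissipation with weight $w^2$.

\begin{prop}\label{weight}
Let $V$ be as in Proposition \ref{bern} and let $X(t)=\int w^2D_\cB(V)\,dx$. Then
$$
\int_0^{t_1}X(t)\,dt\ls R\log S .
$$
\end{prop}

We first show how the theorem follows from it.

\begin{proof}[Proof of Theorem \ref{thb}]
We use \eqref{dual} with $t=0$, so that the first term is $O(1)$. By \eqref{rates},
$$
N\equiv\mu^{\alpha-1}\big(1+q(\mu)^{-1}\big)=\Psi(\mu)\big(m(\mu)+\mu^{-\alpha}\big)\ls\Psi(\mu)\,QS .
$$
It is therefore enough to prove that
\begin{equation}\label{goal}
\int_0^{t_1}\Big|\int\rho\,\pp_1\theta\,dx\Big|\,dt\ls1+N\log S .
\end{equation}
The decomposition
$$
\theta=P_1^2\theta-2\int_\mu^1P_r(\pp_rP_r\theta)\,dr+(\theta-P_\mu^2\theta)
$$
splits $\int\rho\,\pp_1\theta\,dx$ into three terms $K_1+K_2+K_3$. Clearly $|K_1|\ls\|\theta\|_{L^\infty}\ls1$.

After an integration by parts,
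$$
K_2=2\int_\mu^1\!\!\int\pp_1P_rf\;\pp_rP_r\theta\,dx\,dr .
$$
For $r\ge\mu$, \eqref{df} and Lemma \ref{basic} give
\begin{align*}
r|\na P_rf|&\ls r^{-2}\int_{|h|\le r}|\delta_hf|\,dh\ls r^{\frac\alpha2}w\,d+r^\alpha d^2,\\
r|\pp_rP_r\theta|&\ls\min\big\{1,\ m(r)^{-\frac12}D_\cB(V)^{\frac12}\big\}.
\end{align*}
Hence
$$
|K_2|\ls\int_\mu^1\Big(r^{\frac\alpha2-2}m(r)^{-\frac12}(EX)^{\frac12}+r^{\alpha-2}E\Big)\,dr .
$$
Since $\alpha<1$ and $\alpha+\beta<2$, it follows from \eqref{potter} that
\begin{equation}\label{K2}
|K_2|\ls U\equiv\mu^{\alpha-1}\Big(q(\mu)^{-\frac12}(EX)^{\frac12}+E\Big).
\end{equation}
We have $R/q(\mu)=1+q(\mu)^{-2}$. So \eqref{Eb} and Proposition \ref{weight} yield
\begin{equation}\label{Ub}
\int_0^{t_1}U\,dt\ls N\log S .
\end{equation}

To estimate $K_3$ we distinguish two cases. Suppose that $\alpha\le\beta$. Then $\mu=\lambda$, so $|\delta_h\pp_1\theta|\ls\mu^{-1}|\delta_hV|$. Because $\eta_\mu*\eta_\mu$ is even and has integral one,
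$$
K_3=\frac12\iint(\eta_\mu*\eta_\mu)(h)\;\delta_hf\;\delta_h\pp_1\theta\,dh\,dx .
$$
By \eqref{df}, the bound $|\delta_hV|\ls1$ and \eqref{osc2},
$$
|K_3|\ls\mu^{-1}\int\big(w\,O_\mu z\,O_\mu V+\mu^\alpha d^2\big)\,dx\ls U .
$$
Suppose next that $\alpha>\beta$, so that $\mu=\ell$. We now put the derivative on $\rho$ and use
$$
f\ls w^2+\mu^\alpha d^2,\qquad|\theta-P_\mu^2\theta|^2\ls\min\{1,\ m(\mu)^{-1}D_\cB(V)\}.
$$
This gives
$$
|K_3|\le I^{\frac12}\Big(\int f\,|\theta-P_\mu^2\theta|^2\,dx\Big)^{\frac12}
\ls I^{\frac12}\mu^{\frac\alpha2}\big(q(\mu)^{-1}X+E\big)^{\frac12}.
$$
By Propositions \ref{ent} and \ref{weight},
$$
\int_0^{t_1}|K_3|\,dt\ls\mu^{\alpha-1}\big(R/q(\mu)+1\big)^{\frac12}\log S\ls N\log S .
$$
In both cases, \eqref{goal} follows from these estimates together with \eqref{K2} and \eqref{Ub}.
\end{proof}

\vskip .1in
It remains to prove Proposition \ref{weight}. We pair $f$ with the bounded subsolution $|V|^2$. Weighted functionals of a similar kind are familiar in chemotaxis (see, e.g., \cite{Tao}). Here the two diffusions may have different orders, so we insert a mollifier between the two factors. The resulting commutator is written in terms of increments, in the spirit of \cite{CET}.

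\begin{proof}[Proof of Proposition \ref{weight}]
Let $g=|V|^2$. This function and its derivatives are integrable, and $f$ is smooth and bounded, which justifies the computations below. By \eqref{Vb},
\begin{equation}\label{fg}
0\le\int f\,P_\mu g\,dx\le\lambda^2\|g\|_{L^1}+\|g\|_{L^\infty}\ls1,\qquad|\delta_hg|\ls|\delta_hV|\ls1 .
\end{equation}
From \eqref{rhoeq}, \eqref{Vineq} and $\na\cdot u=0$ we obtain
\begin{align*}
\frac d{dt}\int f\,P_\mu g\,dx+\frac12X
&\le\int(\cA f-u\cdot\na f)\,P_\mu g\,dx-\int P_\mu f\,(u\cdot\na g+\cB g)\,dx\\
&=\iint K(x,y)f(x)g(y)\,dy\,dx,
\end{align*}
where
$$
K(x,y)=\na\eta_\mu(x-y)\cdot(u(x)-u(y))+(\cA\eta_\mu-\cB\eta_\mu)(x-y).
$$
The kernel $K$ is symmetric. Also $\int K(x,y)\,dy=0$, by Lemma \ref{basic} and $\na\cdot u=0$. Therefore
$$
\iint K(x,y)f(x)g(y)\,dy\,dx=-\frac12\iint K(x,x+h)\,\delta_hf(x)\,\delta_hg(x)\,dh\,dx .
$$
The first term of $K(x,x+h)$ vanishes for $|h|>\mu$ and is bounded by $CS\mu^{-2}$. By \eqref{rates} and \eqref{kerb},
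$$
|K(x,x+h)|\ls W(h)\equiv r^{-2}\big(r^{-\alpha}+m(r)\big),\qquad r=\mu+|h| .
$$
The region $|h|>1$ contributes at most $C\|\rho\|_{L^1}\|g\|_{L^\infty}\ls1$, since $\delta_hf=\delta_h\rho$.

For $|h|\le1$ we have $\mu\le r\le2$. Moreover $r^{-2-\alpha}\ls k_\cA(h)$ and $r^{-2}m(r)\ls k_\cB(h)$. Thus \eqref{qR} gives
\begin{gather*}
W^2=r^{-4-\alpha}m(r)\big(q(r)+2+q(r)^{-1}\big)\ls R\,k_\cA k_\cB,\\
W=r^{-2-\alpha}(1+q(r))\ls R\,r^{-2-\alpha}\ls R\,k_\cA,\qquad\int_{|h|\le1}W\,dh\ls R\,\mu^{-\alpha}.
\end{gather*}
Combining these with \eqref{df} and \eqref{fg}, we find that, pointwise in $x$,
\begin{align*}
\int_{|h|\le1}W|\delta_hf|\,|\delta_hg|\,dh
&\ls\int_{|h|\le1}W\big(w|\delta_hz|\,|\delta_hV|+\mu^\alpha d^2+|\delta_hz|^2\big)\,dh\\
&\ls R^{\frac12}\,d\;w\,D_\cB(V)^{\frac12}+R\,d^2 .
\end{align*}
We integrate in $x$ and apply Young's inequality to get
$$
\frac d{dt}\int f\,P_\mu g\,dx+\frac14X\ls1+RE .
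$$
Since $R\ge2$, the proposition follows from \eqref{fg} and \eqref{Eb}.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{sub} and \ref{logthm}}
\label{secproof}

This section completes the proofs. By \eqref{thj}, the sum in \eqref{Sineq} always satisfies
\begin{equation}\label{crude}
\sum_{j\ge0}2^{(1-\alpha)j}\Theta_j\ls\lambda^{\alpha-1}=\Psi(\lambda)\,S .
\end{equation}
When $\alpha+\beta=1$ and $a=0$ we have $\Psi=1$, and \eqref{crude} just fails to be enough. The missing gain comes from a H\"older estimate for $\theta$. We write $a_-=\max\{-a,0\}$.

\begin{prop}\label{holder}
Let $\alpha+\beta=1$, and suppose that $M\ls S^{1-\sigma}$ for some $\sigma\in(0,1)$. Let $r_1=S^{-(1-\sigma)/\beta}$. Then there is a constant $c_0\in(0,\frac\beta2]$ such that, with $\gamma=c_0(\log S)^{-a_-}$,
$$
\|\delta_h\theta(t)\|_{L^\infty}\ls(|h|/r_1)^\gamma\qquad\mbox{for } h\in\R^2,\ 0\le t\le T .
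$$
\end{prop}

We postpone its proof to the end of the section.

\begin{proof}[Proof of Theorems \ref{main}, \ref{sub} and \ref{logthm}]
By Lemma \ref{lwp} we only have to exclude $T^*<\infty$. Under the standing assumptions of Section \ref{local}, it suffices to bound $S$ independently of $T$. Indeed, the maximum principle then gives $\|\na\theta(t)\|_{L^\infty}\le\|\na\theta(0)\|_{L^\infty}e^{ST^*}$ for $t\le T$. So $\na u$ and $\na\theta$ stay bounded on $[0,T^*)$, which contradicts Lemma \ref{lwp}.

\vskip .1in
We start with Theorem \ref{sub} and Theorem \ref{logthm}(i). Here either $\alpha+\beta>1$ and $a=0$, or $\alpha+\beta=1$ and $a>2$. Take $Q=\log\log S$. Since $\log(1/\lambda)\simeq\log(1/\mu)\simeq\log S$, in both cases there is $a'>2$ such that
$$
\Psi(\lambda)+\Psi(\mu)\ls(\log S)^{-a'}.
$$
By \eqref{Sineq}, \eqref{Mdef}, \eqref{crude} and Theorem \ref{thb},
$$
S\ls\log S+S\,(\log S)^{2-a'}\log\log S+\frac S{\log\log S}.
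$$
The right side is $o(S)$ as $S\to\infty$, and the implicit constant does not depend on $T$. Hence $S\ls1$.

\vskip .1in
We turn to Theorem \ref{logthm}(ii), which contains Theorem \ref{main} as the case $a=0$. Now $\alpha+\beta=1$, $\alpha>\alpha_*$ and $a_-<1$. We choose $\sigma$ and $Q$ as in Theorem \ref{enb}, so that $M\ls S^{1-\sigma}$. Proposition \ref{holder} and \eqref{thj} give
$$
\Theta_j\ls\min\{(2^jr_1)^{-\gamma},\ (2^j\lambda)^{-1}\},\qquad j\ge0 .
$$
By \eqref{scales}, $\lambda^{-\beta}=S\,L(\lambda)^{-a}$. Hence $(\lambda/r_1)^\beta=S^{-\sigma}L(\lambda)^a\le S^{-\sigma/2}$ for large $S$, and
$$
\Gamma\equiv(\lambda/r_1)^\gamma\le\exp\big(-c\,(\log S)^{1-a_-}\big)
$$
for some $c>0$. We split the sum in \eqref{Sineq} at $2^j=(\Gamma\lambda)^{-1}$. Since $\gamma\le\beta/2$, $\Gamma\le1$ and $1-\beta=\alpha$,
$$
\sum_{j\ge0}2^{\beta j}\Theta_j\ls r_1^{-\gamma}(\Gamma\lambda)^{\gamma-\beta}+\lambda^{-1}(\Gamma\lambda)^\alpha\le2\,\Gamma^\alpha\lambda^{-\beta}.
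$$
Therefore \eqref{Sineq} becomes
$$
S\ls S^{1-\sigma}+S\,(\log S)^{a_-}\exp\big(-c\,\alpha\,(\log S)^{1-a_-}\big).
$$
Because $a_-<1$, the right side is again $o(S)$, and so $S\ls1$. This proves all three theorems.
\end{proof}

\vskip .1in
It remains to prove Proposition \ref{holder}. For $a=0$ it is a variant of Silvestre's theorem \cite{Si}. We need to track the dependence on $S$, so we give a direct proof by the finite difference method of Constantin, Tarfulea and Vicol \cite{CTV}.

\begin{proof}[Proof of Proposition \ref{holder}]
Note that $0<\gamma\le\frac12$. The constants below do not depend on $\gamma$. Let
$$
H=\sup\Big\{\frac{\delta_h\theta(x,t)}{|h|^\gamma}:\ x\in\R^2,\ h\ne0,\ 0\le t\le T\Big\}<\infty .
$$
Exchanging $x$ and $x+h$ shows that $|\delta_h\theta|\le H|h|^\gamma$. We must prove $H\ls r_1^{-\gamma}$.

The quotient is $O(1)$ at $t=0$, and it is $O(r_1^{-\gamma})$ for $|h|\ge r_1$. For $|h|\le\lambda^2$ it is at most $C\lambda^{-1}|h|^{1-\gamma}\le C$, by \eqref{Vb}. Let $C_1r_1^{-\gamma}$ be a common bound in these three regions, and suppose that $H>C_1r_1^{-\gamma}$. Since $\theta$ tends to zero at infinity uniformly in $t$, the supremum is then attained at a point $(x,h,t)$ with $t>0$ and $\lambda^2<|h|<r_1$.

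The function $F=\delta_h\theta$ satisfies
$$
(\pp_t+u\cdot\na_x+\delta_hu\cdot\na_h+\cB)F=0,
$$
where $\cB$ acts in $x$. At the maximum point we have $F=H|h|^\gamma>0$, $\pp_tF\ge0$, $\na_xF=0$ and $\na_hF=\gamma h|h|^{-2}F$. We also have $M\ls r_1^{-\beta}\le|h|^{-\beta}$ and $1\le L(|h|)\ls\log S$. So \eqref{umod} gives, at this point,
\begin{equation}\label{upper}
\cB F\le\gamma\,\frac{|\delta_hu|}{|h|}\,F\ls\gamma\,|h|^{-\beta}F\ls c_0\,m(|h|)\,F .
\end{equation}
On the other hand, for $r=C_2|h|$ with $C_2\ge1$,
$$
|P_rF|\le|h|\,\|\na P_r\theta\|_{L^\infty}\le C|h|\,Hr^{\gamma-1}\le C\,C_2^{-\frac12}H|h|^\gamma .
$$
We fix $C_2$ so that the right side is at most $\frac12H|h|^\gamma$. By \eqref{maxpt} and \eqref{potter}, $\cB F\gtrsim m(|h|)F$ at the maximum point. This contradicts \eqref{upper} if $c_0$ is small enough. Hence $H\le C_1r_1^{-\gamma}$.
\end{proof}

\end{document}
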